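# A short proof of Neustupa's Serrin criterion outside a paraboloid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neustupa proved that a suitable weak solution of the Navier–Stokes equations is regular at a point if it satisfies a Serrin condition outside a sufficiently narrow backward paraboloid with vertex at that point. We give a short proof for his full range of exponents and apertures. The scaled energy in the paraboloid satisfies one damped linear differential inequality, and therefore tends to zero. The only regularity theorem used is the basic one-scale criterion of Caffarelli, Kohn and Nirenberg. A small addition to the argument also enlarges the admissible range of apertures.

## 1. The theorem, earlier work, and what is new

Let $\Omega\subset\mathbb R^3$ be a domain, $Q_T=\Omega\times(0,T)$ and $\nu>0$. As in [2, 5], a *suitable weak solution* is a pair
$$v\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),\qquad p\in L^{5/4}(Q_T)$$
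that solves
$$\partial_tv+v\cdot\nabla v+\nabla p=\nu\Delta v,\qquad \operatorname{div}v=0$$
in distributions and satisfies
$$2\nu\iint|\nabla v|^2\psi\le\iint\Big[|v|^2(\partial_t\psi+\nu\Delta\psi)+(|v|^2+2p)\,v\cdot\nabla\psi\Big]\tag{1}$$
for all $0\le\psi\in C_c^\infty(Q_T)$. A point is *regular* if $v$ is essentially bounded in a full space-time neighbourhood of it.

Write $B_R=\{|x|<R\}$. The first Dirichlet–Stokes eigenvalue of a bounded Lipschitz open set $D$ is
$$\lambda_S(D)=\inf\big\{\|\nabla w\|_2^2:\ w\in H_0^1(D)^3,\ \operatorname{div}w=0,\ \|w\|_2=1\big\}.\tag{2}$$
Throughout the paper,
$$3\le r<\infty,\qquad 3<s<\infty,\qquad \frac2r+\frac3s=1.$$

**Theorem 1** (Neustupa [5, Theorem 1]). *Let $(v,p)$ be a suitable weak solution, $(x_0,t_0)\in Q_T$ and $0<a<4\nu\lambda_S(B_1)$. Suppose that*
$$\int_{t_0-\rho^2}^{t_0}\Big(\int_{\sqrt{a(t_0-t)}<|x-x_0|<\sqrt a\,\rho}|v|^s\,dx\Big)^{r/s}dt<\infty$$
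*for some $\rho>0$ with $(x_0+B_{\sqrt a\rho})\times(t_0-\rho^2,t_0)\subset Q_T$. Then $(x_0,t_0)$ is regular.*

Since $\lambda_S(B_{\sqrt a})=\lambda_S(B_1)/a$, Theorem 1 follows, after decreasing $\rho$, from the case $D=B_{\sqrt a}$ of the next statement. We prove this more general version, which takes no extra work.

**Theorem 2** (cf. [5, Theorem 2]). *Let $(v,p)$ be a suitable weak solution and $(x_0,t_0)\in Q_T$. Let $D$ be a bounded Lipschitz open set with $4\nu\lambda_S(D)>1$. Suppose that*
$$\int_{t_0-\rho^2}^{t_0}\|v(x_0+\cdot\,,t)\|^r_{L^s(B_\rho\setminus\sqrt{t_0-t}\,D)}\,dt<\infty$$
*for some $\rho>0$ with $(x_0+B_\rho)\times(t_0-\rho^2,t_0)\subset Q_T$. Then $(x_0,t_0)$ is regular.*

### Earlier work

This line of results goes back to Nečas and Neustupa [3]. In [4], Neustupa assumed $2/r+3/s<1$, $a<4\nu$ and a condition on the pressure. Theorem 1 is from [5], and a related velocity–pressure criterion is in [6].

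Barker, Fernández-Dalgo and Prange [1] treat the endpoint $(r,s)=(\infty,3)$ at a first singular time, for $\nu=1$ and $a=\lambda_S(B_1)$. They note that their estimates allow $a<\frac43\lambda_S(B_1)$. Their proof adapts Neustupa's weighted estimates and Bogovskii construction, and applies a Gronwall argument to a time-integrated energy. Their theorem does not contain Theorem 1, and their endpoint is not treated here.

The only earlier proof of Theorem 1 that I know is the one in [5]. It integrates the energy inequality, with a weight, up to the vertex of the paraboloid. This leaves an uncontrolled initial energy, which is handled by a dichotomy lemma and two separate concluding arguments. The proof also uses:

- a second application of the energy inequality, to absorb the pressure;
- the Caffarelli–Kohn–Nirenberg theorem on the size of the singular set;
- a Bogovskii corrector, a partition of the cut-off and four small parameters;
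- Wolf's pressure-free regularity criterion [7].

### What is new

The proof below needs neither the dichotomy nor any of these four ingredients. We estimate the pressure and use the Stokes eigenvalue *at each fixed time, before integrating*. In logarithmic time $\tau$, the scaled energy $E$ and dissipation $F$ then satisfy
$$E'+c(E+F)\le g\,(1+E),\qquad c>0,\qquad \int_\tau^{\tau+1}g\to0.$$
The pressure created inside the paraboloid is now just part of the coefficient $g$, and the damping makes the initial energy irrelevant. A short compactness argument replaces the Bogovskii construction.

The similarity variables, the moving cut-off, the splitting of the pressure by the location of its source, and the use of $\lambda_S$ are taken from [5]. A Gronwall argument appears in this setting in [1]. The compactness argument is the standard one behind Ehrling's lemma.

Sections 2 and 3 contain the whole proof. Section 4 is a supplement which shows that the constant $4\nu\lambda_S(B_1)$ is not optimal.

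## 2. Tools

We use Rellich's theorem, interior estimates for harmonic functions, and the following standard facts.

**Sobolev interpolation.** On a ball $B$,
$$\|w\|_{L^3(B)}^3\le C_B\|w\|_{L^2(B)}^{3/2}\|w\|_{H^1(B)}^{3/2}.\tag{3}$$

**Calderón–Zygmund estimates.** For a vector field $w$ on $\mathbb R^3$, put $\Pi(w)=(-\Delta)^{-1}\partial_i\partial_j(w_iw_j)$. For $2<k<\infty$ and $x\notin\operatorname{supp}w$,
$$\|\Pi(w)\|_{k/2}\le C_k\|w\|_k^2,\qquad |\Pi(w)(x)|\le \frac{C\|w\|_2^2}{\operatorname{dist}(x,\operatorname{supp}w)^{3}}.\tag{4}$$
The map $\Pi$ commutes with dilations, and $\Pi(w)=\Pi(1_Sw)+\Pi(1_{S^c}w)$ for every measurable set $S$.

**The one-scale criterion** ([2, Proposition 1], rescaled). There is an absolute constant $\varepsilon_0>0$ with the following property. Let $(v,p)$ be suitable, with $\nu=1$, on $B_\delta\times(t_1-\delta^2,t_1)$, and suppose that
$$N(\delta,t_1):=\int_{t_1-\delta^2}^{t_1}\Big[\delta^{-2}\int_{B_\delta}\big(|v|^3+|v||p|\big)\,dx+\delta^{-13/4}\Big(\int_{B_\delta}|p|\,dx\Big)^{5/4}\Big]dt\le\varepsilon_0 .$$
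Then $v$ is essentially bounded on $B_{\delta/2}\times(t_1-\delta^2/4,t_1)$.

The Stokes eigenvalue enters only through the following lemma.

**Lemma.** *Let $D$ be a bounded Lipschitz open set, $B$ an open ball containing $\overline D$, and $0<\lambda<\lambda_S(D)$. There is a constant $C$ such that every divergence-free $w\in H^1(B)^3$ satisfies*
$$\lambda\|w\|_{L^2(B)}^2\le\|\nabla w\|_{L^2(B)}^2+C\|w\|_{L^2(B\setminus D)}^2 .$$

*Proof.* Otherwise there are divergence-free fields $w_n$ with $\|w_n\|_{L^2(B)}=1$ and
$$\|\nabla w_n\|_{L^2(B)}^2+n\|w_n\|_{L^2(B\setminus D)}^2<\lambda .$$
A subsequence converges weakly in $H^1(B)$ and strongly in $L^2(B)$. The limit $w$ is divergence-free, with $\|w\|_2=1$ and $\|\nabla w\|_2^2\le\lambda$. It vanishes outside the Lipschitz set $D$, so $w\in H^1_0(D)^3$. This contradicts (2). ∎

## 3. Proof of Theorem 2

Replace $(v,p)$ by $(\nu^{-1}v,\nu^{-2}p)(x_0+x,t_0+t/\nu)$, and $D$ by $\nu^{-1/2}D$. Then $\nu=1$, $(x_0,t_0)=(0,0)$ and $\lambda_S(D)>\frac14$.

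Put $\theta=\sqrt{-t}$. The Navier–Stokes scaling preserves the region $\{x\in\theta D\}$. We may therefore assume that $(v,p)$ is suitable on $Q=B_1\times(-1,1)$ and that
$$M(t):=\|v(t)\|_{L^s(B_1\setminus\theta D)}\quad\text{belongs to }L^r(-1,0).$$
We set $v=0$ outside $B_1$. Constants $C$ may depend on the solution, $D$, $r$ and $s$, but not on time or on the radius $\delta$ used below.

### Step 1. The pressure

By (3), $v\in L^3(Q)$, so $q:=\Pi(v)\in L^{3/2}(Q)$. Taking the divergence of the equation shows that $h:=p-q\in L^{5/4}(Q)$ is harmonic in $B_1$ for almost every $t$. By interior estimates,
$$H(t):=\sup_{B_{1/2}}\big(|h|+|\nabla h|\big)\quad\text{belongs to }L^{5/4}(-1,1).$$
Subtracting $h(0,t)$ from $p$ affects neither the equations nor (1). Hence we may assume
$$p=q+h,\qquad |h(x,t)|\le|x|\,H(t)\quad\text{for }|x|<\tfrac12.\tag{5}$$
In particular, $|v||p|$ is integrable on $B_{1/2}\times(-1,1)$.

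### Step 2. A linear differential inequality

Fix a ball $B\supset\overline D$ centred at $0$, and a radial function $\phi\in C_c^\infty(\mathbb R^3)$ with $0\le\phi\le1$ and $\phi=1$ on $B$. The compact set $A=\operatorname{supp}\phi\setminus B$ has positive distance from $D$.

For $-1<t<0$, define
$$\tau=-\log(-t),\qquad u(y,\tau)=\theta\,v(\theta y,t),\qquad P(y,\tau)=\theta^2p(\theta y,t),$$
$$E(\tau)=\int\phi|u|^2dy,\qquad F(\tau)=\int_B|\nabla u|^2dy,\qquad m(\tau)=\|u\|_{L^s(\mathbb R^3\setminus D)}.$$
We consider only $\tau>\tau_0$, where $\tau_0>0$ is so large that $\theta\operatorname{supp}\phi\subset B_{1/2}$. Then $E$ is locally essentially bounded and $F$ is locally integrable. Since $dt=\theta^2d\tau$ and $m=\theta^{1-3/s}M=\theta^{2/r}M$, we have
$$m\in L^r(\tau_0,\infty),\qquad \theta^2H\in L^1(\tau_0,\infty)\qquad\text{as functions of }\tau.\tag{6}$$

In (1), take $\psi=\theta^{-1}\phi(x/\theta)\chi(\tau)$ with $0\le\chi\in C_c^\infty(\tau_0,\infty)$. We have
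$$\theta^3\partial_t\psi=\phi\chi'+\tfrac12(\phi+y\cdot\nabla\phi)\chi,\qquad |v|^2dx\,dt=\theta^3|u|^2dy\,d\tau .$$
Thus, in the sense of distributions in $\tau$,
$$E'+2F\le\tfrac12E+\int_A\Big[|u|^2\big(\Delta\phi+\tfrac12y\cdot\nabla\phi\big)+\big(|u|^2+2P\big)\,u\cdot\nabla\phi\Big]dy.\tag{7}$$

Since $\|u\|_{L^3(A)}\le Cm$, the terms of the integral without $P$ contribute at most $C(m^2+m^3)$. For the pressure, write
$$P=\Pi(1_Du)+\Pi(1_{D^c}u)+\theta^2h(\theta y,t).$$
We estimate the three parts by (4) and (5).

- On $A$ we have $|\Pi(1_Du)|\le CE$. This part contributes at most $CmE$.
- Since $s/2>3/2$, we have $\|\Pi(1_{D^c}u)\|_{L^{3/2}(A)}\le Cm^2$. This part contributes at most $Cm^3$.
- On $A$ we have $|\theta^2h|\le C\theta^3H$, and $\|u\|_2=\theta^{-1/2}\|v\|_2\le C\theta^{-1/2}$. This part contributes at most $C\theta^{5/2}H\le C\theta^2H$.

Now fix $\lambda$ with $\frac14<\lambda<\lambda_S(D)$, and define $c\in(0,2)$ by $(2-c)\lambda=\frac12+c$. The Lemma gives $\lambda E\le F+Cm^2$, so
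$$2F\ge cF+\big(\tfrac12+c\big)E-Cm^2 .$$
Insert these bounds into (7) and use $m^2\le m+m^3$. The result is
$$E'+c(E+F)\le g\,(1+E),\qquad g:=C\big(m+m^3+\theta^2H\big).\tag{8}$$
By (6), Hölder's inequality and $3\le r<\infty$,
$$\gamma(\tau):=\int_\tau^{\tau+1}g\longrightarrow0\qquad(\tau\to\infty).\tag{9}$$

### Step 3. Decay

Let $G$ be a primitive of $c-g$. By (8), $(e^GE)'\le e^Gg$ in distributions. Hence, for almost every $\tau$,
$$E(\tau+1)\le e^{\gamma(\tau)-c}E(\tau)+\gamma(\tau)e^{\gamma(\tau)} .$$
For large integers $n$, the finite numbers $E_n=\operatorname{ess\,sup}_{(n,n+1)}E$ therefore satisfy $E_{n+1}\le e^{-c/2}E_n+o(1)$. It follows that $E_n\to0$.

Integrating (8) from a Lebesgue point of $E$ in $(n-1,n)$ to one in $(n+1,n+2)$ now gives $\int_n^{n+1}F\to0$. By (3), the function
$$f(\tau):=\int_{\theta D}|v|^3dx=\int_D|u|^3dy$$
satisfies $f\le CE^{3/4}(E+F)^{3/4}$. Consequently,
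$$\int_n^{n+1}f\,d\tau\longrightarrow0.\tag{10}$$

### Step 4. Regularity

Let $\delta=e^{-n/2}$ with $n$ large, so that $t=-\delta^2$ corresponds to $\tau=n$. Split $v$ into its parts inside and outside $\theta D$, and split $q=\Pi(v)$ accordingly. For $-\delta^2<t<0$, estimate (4) and Hölder's inequality give
$$\int_{B_\delta}\big(|v|^3+|q|^{3/2}\big)dx\le Cf+C\delta^{3-9/s}M^3 .$$
Integrate in time, using Hölder's inequality and $3-9/s=6/r$:
$$X:=\delta^{-2}\int_{-\delta^2}^0\int_{B_\delta}\big(|v|^3+|q|^{3/2}\big)\le C\int_n^\infty e^{n-\tau}f\,d\tau+C\Big(\int_{-\delta^2}^0M^r\,dt\Big)^{3/r}.$$
By (10) and $M\in L^r$, we have $X\to0$ as $n\to\infty$.

Insert $|p|\le|q|+|h|$ into $N(\delta,0)$. By Hölder's inequality, the terms without $h$ are at most $C(X+X^{5/6})$. By (5) and $v\in L^\infty_tL^2_x$, the terms with $h$ are at most
$$C\delta^{1/2}\int_{-1}^0 H\,dt+C\delta^{7/4}\int_{-1}^0 H^{5/4}dt.$$
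We can therefore fix $\delta<\frac12$ with $N(\delta,0)<\varepsilon_0$.

The integrand defining $N$ is an integrable function of $t\in(-1,1)$, so $N(\delta,t_1)$ is continuous in $t_1$. Choose $t_1\in(0,\delta^2/4)$ with $N(\delta,t_1)<\varepsilon_0$. By the one-scale criterion, $v$ is essentially bounded on $B_{\delta/2}\times(t_1-\delta^2/4,t_1)$. This is a full neighbourhood of $(0,0)$, which proves Theorems 2 and 1. ∎

## 4. Supplement: a wider paraboloid

Because the Lemma is proved by compactness, it is easy to add a constraint to it. We use the conservation of angular momentum.

Let $j_\alpha$ be the first positive zero of the Bessel function $J_\alpha$. As recalled in [5], $\lambda_S(B_1)\le j_{3/2}^2\approx20.19$. By comparison, $j_{5/2}^2\approx33.22$.

**Theorem 3.** *Define $\lambda_*(D)$ by (2) with the additional constraint $\int_Dy\times w\,dy=0$. Then Theorem 2 holds with $\lambda_*(D)$ in place of $\lambda_S(D)$. Moreover, $\lambda_*(B_1)\ge j_{5/2}^2$, so Theorem 1 holds for all $0<a<4\nu j_{5/2}^2$.*

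*Proof.* The number $\lambda_*$ scales like $\lambda_S$, so we keep the normalisation and notation of Section 3. For $\lambda<\lambda_*(D)$, the Lemma holds, with the same proof, once $C|\int_By\times w\,dy|^2$ is added to its right side. Hence (8) holds with $C|\ell|^2$ added to $g$, where
$$\ell(\tau)=\int\phi\;y\times u\,dy .$$
Steps 3 and 4 use $g$ only through (9). It therefore suffices to show that $\ell\to0$.

For a unit vector $\xi$, let $\Psi(x,t)=\phi(x/\theta)\,\xi\times x$. This field is divergence-free because $\phi$ is radial. The function $I(t)=\int v\cdot\Psi\,dx=\theta^3\,\xi\cdot\ell$ thus satisfies
$$\frac{dI}{dt}=\int\big[v\cdot(\partial_t\Psi+\Delta\Psi)+v\otimes v:\nabla\Psi\big]dx$$
in distributions.

The integrand vanishes on $\theta B$, where $\Psi=\xi\times x$ has a constant antisymmetric gradient. On $\theta A$ we have $|\partial_t\Psi+\Delta\Psi|\le C/\theta$ and $|\nabla\Psi|\le C$. Hence $|dI/dt|\le C\theta(m+m^2)$. Also, $|I|\le C\theta^{5/2}\|v\|_2\to0$ as $t\to0$. Integrating back from $t=0$ and using (6), we obtain, up to a null set of times,
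$$|\ell(\tau)|\le C\int_\tau^\infty e^{-3(\sigma-\tau)/2}\,(m+m^2)(\sigma)\,d\sigma\longrightarrow0 .$$
This proves the first assertion.

Now let $w$ be admissible for $\lambda_*(B_1)$. Testing $\operatorname{div}w=0$ with $y_i$ and $y_iy_k$ gives $\int w_i=0$ and $\int(y_iw_k+y_kw_i)=0$. Together with the constraint, this shows that each component $w_i$ is orthogonal to all affine functions.

Expand $w_i$ in spherical harmonics. The terms are orthogonal in both $L^2$ and $H_0^1$. Each has the form $b(|y|)Y(y)$, where $Y$ is a homogeneous harmonic polynomial of some degree $l$. Its Rayleigh quotient is that of the radial function $b$, with $b(1)=0$, on the unit ball of $\mathbb R^{3+2l}$. Put $\alpha=l+\frac12$.

If $l\ge2$, this quotient is at least the first Dirichlet eigenvalue, $j_\alpha^2\ge j_{5/2}^2$.

If $l\in\{0,1\}$, orthogonality to affine functions says that $b$ also has mean zero on that ball. Let $\kappa^2$ be the minimum of the quotient under these conditions. A minimiser solves $-\Delta b=\kappa^2b+\text{const}$, so it is a multiple of
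$$z^{-\alpha}J_\alpha(\kappa z)-J_\alpha(\kappa),$$
where $z$ is the radial variable. The mean of this function is
$$\frac{2(\alpha+1)}{\kappa}J_{\alpha+1}(\kappa)-J_\alpha(\kappa)=J_{\alpha+2}(\kappa).$$
The mean vanishes, so $\kappa\ge j_{\alpha+2}\ge j_{5/2}$.

Summing over all terms and components gives $\|\nabla w\|_2^2\ge j_{5/2}^2\|w\|_2^2$. ∎
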